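# Pump-power limit of multimode squeezing: reaching it with a self-imaging OPO and a uniform crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the pump power that an optical parametric oscillator (OPO) needs to squeeze $N$ transverse modes to a given level. We derive a lower bound valid for every pump shape, poling pattern and cavity. A self-imaging OPO with a uniform crystal reaches it for large $N$, when its pump is a diverging flat-top beam and its phase matching is noncollinear. The power per mode is then 0.68 times that of an optimally focused single-mode Gaussian OPO, and less than one sixth of that required by a wide Gaussian pump. The same device produces uniform local EPR entanglement, with arbitrarily many modes per coherence area of the crystal.

## I. Introduction

Quantum imaging and multiplexed quantum protocols call for many transverse modes that are all well squeezed [1]. A cavity with degenerate transverse modes can supply them from one crystal. Lopez *et al.* [2] analysed the OPO built in the self-imaging cavity of Arnaud [3]. For a collimated Gaussian pump of waist $w_p$, they found local squeezing on areas larger than a coherence area $l_{coh}^2$, local EPR beams, and about $b=w_p^2/l_{coh}^2$ modes. Three squeezed modes were later observed [4], and imperfect degeneracy was studied in Ref. [5].

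The resource that limits the number of modes is the pump power. For the confocal OPO, this number was estimated to be roughly the pump power divided by the single-mode threshold [6]. Pump shapes have been optimised numerically for multimode squeezing in the frequency domain [7]. Chirped poling is known to enlarge the spatial Schmidt number [8], and pump focusing to broaden noncollinear emission [9]. To our knowledge, neither the least power nor a configuration attaining it has been given.

This article provides both. Let $\eta$ be the escape efficiency. We describe a noise level $V$, with $1-\eta<V<1$, by the number $r\in(0,1)$ such that

$$V=1-\frac{4\eta r}{(1+r)^2}.\tag{1}$$

Let $P_N$ be the infimum of the pump power that squeezes $N$ modes to this level, over all pumps, poling patterns and cavities. The crystal length, nonlinearity and minimum cavity linewidth are fixed. Let $P_{BK}$ be the threshold of the corresponding single-mode OPO at optimal Gaussian focusing, and $h_m\simeq1.068$ the Boyd–Kleinman factor [10]. We show that for every $N$

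$$\frac{2h_m}{\pi}\,Nr^2\le\frac{P_N}{P_{BK}}\le Nr^2,\qquad \frac{2h_m}{\pi}\simeq0.68,\tag{2}$$

and that the lower bound is the true asymptotic cost:

$$\frac{P_N}{P_{BK}}=\frac{2h_m}{\pi}\,Nr^2\left[1+O(N^{-1/10})\right].\tag{3}$$

Section II sets up the model. Section III establishes Eq. (2) and computes how far collimated pumps fall short of the limit. Section IV constructs the optimal self-imaging OPO, which proves Eq. (3), and describes its local entanglement.

## II. Optical parametric oscillator with an arbitrary pump

### A. The crystal and the pump

We keep the approximations of Ref. [2]. The interaction is type I and frequency degenerate, and the single-pass gain is weak. The pump is monochromatic and undepleted. Propagation is paraxial, with $k_p=2k_s$ in the diffraction terms.

We measure $z$ in units of the crystal length $l_c$, and transverse lengths in units of $\sqrt{l_c/k_s}=l_{coh}/\sqrt2$. Time is in units of the inverse cavity decay rate. The pump amplitude $A(\mathbf x,z)$ is scaled so that the plane wave $A=1$ brings a uniform phase-matched crystal to threshold. The reduced pump power is

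$$\mathcal P=\frac12\int d^2x\,|A(\mathbf x,z)|^2 .\tag{4}$$

The envelope $\chi(\mathbf x,z)$ of the nonlinearity vanishes outside a slab of unit thickness and obeys $|\chi|\le1$. It is otherwise arbitrary, so three-dimensional poling is included. A *uniform* crystal has $\chi=e^{-i\mu z}$ in the slab, where $\mu=(2k_s-k_p)l_c$ is the collinear phase mismatch.

### B. Coupling kernel

Signal plane waves propagate as $e^{-izq^2/2}$ and pump plane waves as $e^{-izQ^2/4}$. Referred to the plane $z=0$, the parametric coupling is

$$\tilde K(\mathbf q,\mathbf q')=\int\frac{dz\,d^2x}{4\pi^2}\,\chi A\;e^{-i\mathbf Q\cdot\mathbf x+iz(Q^2/4+p^2)},\tag{5}$$

with $\mathbf Q=\mathbf q+\mathbf q'$ and $\mathbf p=(\mathbf q-\mathbf q')/2$. For a uniform crystal, its form in position space is

$$K(\mathbf x,\mathbf x')=A\!\left(\frac{\mathbf x+\mathbf x'}2,0\right)\Delta(\mathbf x-\mathbf x'),\qquad 
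\Delta(\mathbf y)=\frac{i}{4\pi}\int_{\rm slab}\frac{dz}{z}\,e^{-i(y^2/4z+\mu z)}.\tag{6}$$

Here $\Delta(\mathbf y)=(2\pi)^{-2}\int d^2p\,\varphi(\mathbf p)e^{i\mathbf p\cdot\mathbf y}$, with $\varphi(\mathbf p)=\int_{\rm slab}dz\,e^{iz(p^2-\mu)}$. A slab centred on $z=0$ with $\mu=0$ gives the kernel of Ref. [2].

We write $\lambda_1\ge\lambda_2\ge\dots$ for the singular values of $K$. The kernel is symmetric, so there are orthonormal eigenmodes with $K\bar u_k=\lambda_ku_k$.

### C. Evolution equation and input/output relation

A general cavity is described by

$$\partial_tB=-(G+i\delta)B+KB^\dagger+\sqrt{2E}\,B_{in}+\sqrt{2(G-E)}\,B_{loss},\qquad B_{out}=\sqrt{2E}\,B-B_{in}.\tag{7}$$

The self-adjoint operator $\delta$ contains all detunings and passive couplings between modes. The total damping $G$ and the output coupling $E$ obey

$$G\ge1,\qquad 0\le E\le\eta G.\tag{8}$$

Every mode thus has at least the reference linewidth, and an escape efficiency of at most $\eta$. Opaque stops are also allowed. A stop restricts the field to the open region and replaces $K$ by its compression to that region. The inputs are in the vacuum state, and the device is below threshold.

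The resonant self-imaging cavity is the case $G=1$, $E=\eta$, $\delta=0$. It is below threshold when $\lambda_1<1$.

### D. Homodyne detection

A normalised local oscillator $f$ selects the quadrature $\int\bar fB_{out}+{\rm h.c.}$ We regard the functions $f$ as a real Hilbert space, with scalar product ${\rm Re}\int\bar ff'$. On this space, $i\delta$ is an antisymmetric operator $J$. The map $\mathcal Kf=K\bar f$ is symmetric, with eigenvalue $\lambda_k$ on $u_k$ and $-\lambda_k$ on $iu_k$.

At analysis frequency $\Omega$ we complexify the space and set $M=G+J-\mathcal K-i\Omega$. The two inputs reach the output through $2\sqrt EM^{-1}\sqrt E-1$ and $2\sqrt EM^{-1}\sqrt{G-E}$. Adding their noises and using $M+M^\dagger=2(G-\mathcal K)$, we find that the noise relative to shot noise is $\langle f,\Sigma f\rangle$, with

$$\Sigma=1+4\sqrt E\,M^{-1}\mathcal K\,(M^\dagger)^{-1}\sqrt E.\tag{9}$$

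We say that the device *squeezes $N$ modes to the level $V$* if, at some frequency, there are $N$ orthonormal modes all of whose normalised real combinations have noise at most $V$. For the self-imaging cavity,

$$\Sigma=1+\frac{4\eta\,\mathcal K}{(1-\mathcal K)^2+\Omega^2}.\tag{10}$$

The best frequency is then $\Omega=0$, and the condition reduces to $\lambda_N\ge r$.

## III. Pump power needed for $N$ squeezed modes

### A. Lower bound for any device

We first bound the Hilbert–Schmidt norm of $K$. One has $d^2q\,d^2q'=d^2Q\,d^2p$, and Eq. (5) depends on $\mathbf p$ only through $s=p^2$, so that $d^2p=\pi\,ds$. We extend the integral over $s$ to the whole real line and apply Parseval's theorem in $s$ and in $\mathbf Q$:

$$\sum_k\lambda_k^2\le\frac12\int dz\,d^2x\,|\chi A|^2\le\mathcal P.\tag{11}$$

This is a form of the classical fact that total parametric fluorescence cannot be increased by focusing [11]. A stop can only lower the left-hand side.

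Next we show that no cavity extracts more from the $\lambda_k$ than the self-imaging one. Put $U=(1-\Sigma)/\eta$. For $0<u\le1$, let $r_u\in(0,1]$ solve $4r_u/(1+r_u)^2=u$, and let $r_u=0$ for $u\le0$.

Take a unit vector $f$ of the complexified space with $\langle f,Uf\rangle=u>0$, and define

$$v=(M^\dagger)^{-1}\sqrt Ef,\qquad \sigma=-\frac{\langle v,\mathcal Kv\rangle}{\|v\|^2},\qquad d=\frac{\langle v,Gv\rangle}{\|v\|^2}\ge1.$$

Equation (9) gives $u=4\sigma\|v\|^2/\eta$, so $v\neq0$ and $\sigma>0$. By Eq. (8),

$$(d+\sigma)\|v\|^2={\rm Re}\langle v,M^\dagger v\rangle={\rm Re}\langle\sqrt Ev,f\rangle\le\sqrt{\eta d}\,\|v\|.$$

Therefore

$$u\le\frac{4\,\sigma/d}{(1+\sigma/d)^2}\le1,\qquad\text{and hence}\qquad\sigma\ge d\,r_u\ge r_u.\tag{12}$$

Now let $f_1,\dots,f_N$ be orthonormal, with noises $V_1,\dots,V_N$. Let $\nu_1\ge\dots\ge\nu_N$ be the eigenvalues of the Hermitian matrix $\langle f_i,Uf_j\rangle$. If $\nu_k>0$, then $U\ge\nu_k$ on a subspace of dimension $k$. The map $f\mapsto v$ is injective there, and by Eq. (12) its image is a subspace on which $-\mathcal K\ge r_{\nu_k}$. The min-max principle gives $\lambda_k\ge r_{\nu_k}$.

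The function $4r/(1+r)^2$ is increasing and concave on $[0,1]$, so $u\mapsto r_u^2$ is convex on $(-\infty,1]$. The diagonal entries $(1-V_j)/\eta$ are doubly stochastic averages of the $\nu_k$. Jensen's inequality and Eq. (11) then yield

$$\boxed{\ \sum_{j=1}^N r(V_j)^2\le\sum_k\lambda_k^2\le\mathcal P\ }\tag{13}$$

where $r(V)$ is defined by Eq. (1) and is zero for $V\ge1$.

In particular, $\mathcal P\ge Nr^2$, even if the $N$ modes are only required to be squeezed one at a time. The Duan separability $S$ of a pair of modes [2,12] is the mean noise of two orthogonal joint quadratures. By the same convexity, mutually orthogonal EPR pairs obey $2\sum_jr(S_j)^2\le\mathcal P$.

We call $Nr^2/\mathcal P\le1$ the *efficiency* of a device.

### B. Array of focused pumps

Consider a centred uniform crystal. Take a Gaussian signal mode $u$ and a Gaussian pump with the same Rayleigh range $z_R$, and put $\tau=z/z_R$:

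$$u=\frac{e^{-x^2/[2z_R(1+i\tau)]}}{\sqrt{\pi z_R}\,(1+i\tau)},\qquad A=\sqrt{\frac{4\mathcal P}{\pi z_R}}\;\frac{e^{-x^2/[z_R(1+i\tau)]}}{1+i\tau}.$$

Then $\int d^2x\,A\bar u^2=\sqrt{\mathcal P/\pi z_R}\,/(1-i\tau)$. With $\xi=1/2z_R$, we obtain

$$|\langle u,K\bar u\rangle|^2=\frac{2h}{\pi}\,\mathcal P,\qquad h=\frac1{4\xi}\left|\int_{-\xi}^{\xi}\frac{e^{-i\mu z_R\tau}}{1-i\tau}\,d\tau\right|^2.\tag{14}$$

This is the Boyd–Kleinman function, whose maximum is $h_m\simeq1.068$ [10]. Thus $P_{BK}$ corresponds to $\mathcal P=\pi/2h_m$, and Eq. (13) is the left inequality of Eq. (2).

For the right inequality, fix $r'\in(r,1)$ and scale the optimal pump so that $\lambda_1=r'$. By Eq. (14) this takes a power of at most $r'^2P_{BK}$. Place $N$ translated copies of this pump in one self-imaging cavity.

The kernel of one copy is square integrable, so it is a norm limit of kernels with bounded support. As the separations grow, the total $K$ therefore approaches in norm a direct sum of $N$ copies, and the powers add. For large separations, $r<\lambda_N\le\lambda_1<1$. Letting $r'\to r$ completes the proof of Eq. (2).

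### C. Wide collimated pump

Let $A(\mathbf x,0)=a(\mathbf x/R)$, with $a$ square integrable and $R\to\infty$. The crystal is uniform and centred, $\mu$ is fixed, and the cavity is self-imaging. Then $\varphi={\rm sinc}[(p^2-\mu)/2]$. The eigenvalues can be counted by the trace method of Ref. [13].

Suppose first that $a$ and $\varphi$ are replaced by Schwartz functions. In the integral for ${\rm tr}(KK^\dagger)^n$, write one point as $R\mathbf X$ and the others as offsets from it. Dominated convergence gives

$$R^{-2}\,{\rm tr}(KK^\dagger)^n\to\int\frac{d^2X\,d^2p}{4\pi^2}\,|a(\mathbf X)\varphi(\mathbf p)|^{2n}.$$

Moreover $\|K\|\le\|a\|_\infty\|\Delta\|_1$ uniformly in $R$. By polynomial approximation, every Lipschitz function $\Phi$ that vanishes near zero satisfies

$$R^{-2}\sum_k\Phi(\lambda_k)\to\int\frac{d^2X\,d^2p}{4\pi^2}\,\Phi\big(|a(\mathbf X)\varphi(\mathbf p)|\big).\tag{15}$$

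This extends to square-integrable $a$ and $\varphi$ by density. Indeed, $\|K\|_{HS}=R\|a\|_2\|\varphi\|_2/2\pi$, we have $|\Phi(\lambda)-\Phi(\lambda')|\le C(\lambda+\lambda')|\lambda-\lambda'|$, and $\sum_k(\lambda_k-\lambda_k')^2\le\|K-K'\|_{HS}^2$ [14].

**Gaussian pump.** The configuration of Ref. [2] has $\mu=0$, $a=a_0e^{-X^2}$, $b=R^2/2$ and $\mathcal P=\pi ba_0^2/2$. Put $\kappa=r/a_0<1$. Approximating a step by $\Phi$ gives

$$N\sim b\int_0^\infty\ln_+\frac{|{\rm sinc}\,s|}{\kappa}\,ds,\qquad \frac{Nr^2}{\mathcal P}\to\frac{2\kappa^2}\pi\int_0^\infty\ln_+\frac{|{\rm sinc}\,s|}{\kappa}\,ds.\tag{16}$$

We use ${\rm sinc}\,s\le e^{-s^2/6}$ on $[0,\pi]$, and $|{\rm sinc}\,s|\le1/s$ beyond. With $\ell=\ln(1/\kappa)$, the first range contributes at most

$$\frac{4\sqrt6}{3\pi}\,\ell^{3/2}e^{-2\ell}\tag{17}$$

to the efficiency. This is below $0.151$ for all $\kappa$, and below $0.1295$ for $\kappa<1/\pi$. The second range contributes only if $y=\pi\kappa<1$, and then at most

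$$\frac{2}{\pi^2}\,y\,(1-y+y\ln y)\le\frac2{\pi^2}\,y(1-y)^2\le\frac{8}{27\pi^2}<0.0301.$$

**The efficiency of the wide Gaussian pump is therefore below 0.16 at every squeezing level.** It is lower still for strong squeezing, because staying below threshold forces $a_0\le1$, that is $\kappa\ge r$. At 20 dB and $\eta=1$ one has $r=9/11$, and Eq. (17) gives less than $0.063$.

**Any profile and any mismatch.** Where $|a|=r/\kappa$, the power per unit area is $r^2/2\kappa^2$. The number of modes per unit area is at most $L/2\pi$, where $L$ is the length of the set $\{s\in\mathbb R:|{\rm sinc}\,s|\ge\kappa\}$. We have $L\le2\sqrt{6\ell}$ for $\kappa>1/\pi$, and $L\le2/\kappa$ otherwise. The efficiency is thus at most

$$\sup_\kappa\frac{\kappa^2L}{\pi}\le\frac{\sqrt6}{\pi}\,e^{-1/2}<0.48.\tag{18}$$

Flattening a wide collimated pump is not enough, because the phase-matching function itself is not flat.

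## IV. Self-imaging OPO with a diverging pump

### A. Configuration

We now focus the pump at $z=0$ and place a uniform crystal far behind the focus, in $Z\le z\le Z+1$. We take $\mu>0$, so that phase matching occurs on the ring $p=\sqrt\mu$.

The rays of a pair born at depth $z$, traced back to the focal plane, meet it at two opposite points at distance $\sqrt\mu\,z$ from the axis. Each depth feeds its own circle. In this plane the gain follows the flat profile of the crystal instead of a sinc function.

To make this precise, fix a small $\epsilon>0$ and choose

$$Z=\epsilon^{-1},\qquad\Lambda=\epsilon^{-2},\qquad\mu\ge\epsilon^{-5}.\tag{19}$$

Constants below are independent of $\epsilon$ and $\mu$. Let $m(\mathbf q)$ be a radial function that falls from 1 at $q=1$ to 0 at $q=1+\epsilon$, along a fixed smooth step rescaled to width $\epsilon$. For a number $g\in(0,1)$, the pump is

$$A(\mathbf x,0)=4g\sqrt{\pi\mu Z}\,e^{-i\pi/4}H(2\mathbf x),\qquad H(\mathbf y)=\int\frac{d^2q}{4\pi^2}\,m(\mathbf q/\Lambda)\,e^{i\mathbf q\cdot\mathbf y}.\tag{20}$$

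Its angular spectrum is a flat top. By Parseval's theorem,

$$\mathcal P\le g^2(1+\epsilon)^2N_0,\qquad N_0=\tfrac12\mu Z\Lambda^2.\tag{21}$$

We shall need three moments of $H$. The derivatives of $m$ of order $j\ge1$ are $O(\epsilon^{-j})$ and are supported on an area $O(\epsilon)$, so their $L^2$ norms are $O(\epsilon^{1/2-j})$. We rescale to $\Lambda=1$ and apply the Cauchy–Schwarz inequality with the weight $(1+\epsilon^2y^2)^{-1}$, whose $L^2$ norm is $\sqrt\pi/\epsilon$. Restoring $\Lambda$, we find

$$\int|H|=O(\epsilon^{-1}),\qquad\int|H|\,y=O(\epsilon^{1/2}),\qquad\int|H|\,y^2=O(\epsilon^{3/2}).\tag{22}$$

### B. Kernel in the focal plane

In Eq. (6), put $y=2\rho$ and $\rho=\sqrt\mu\,\zeta$, and define $t=\sqrt{\mu/z}\,(z-\zeta)$. The variable $t$ increases with $z$, and

$$\frac{y^2}{4z}+\mu z=\sqrt\mu\,y+t^2,\qquad\frac{dz}z=\frac{w\,dt}{\sqrt{\mu Z}},\qquad w=\frac{2\sqrt{Zz}}{z+\zeta}.$$

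We introduce the straight-edge diffraction amplitude

$$F(t)=\frac{e^{i\pi/4}}{\sqrt\pi}\int_{-\infty}^te^{-is^2}ds.$$

It satisfies $F(t)+F(-t)=1$, and $F(t)=O(1/|t|)$ as $t\to-\infty$. Its largest modulus, reached at the first bright fringe, is $C_F\simeq1.17$ [15].

With the pump (20), the kernel is exactly

$$K(\mathbf x,\mathbf x')=g\,H(\mathbf x+\mathbf x')\,e^{-i\sqrt\mu|\mathbf x-\mathbf x'|}\,D\!\left(\frac{|\mathbf x-\mathbf x'|}2\right),\tag{23}$$

$$D(\rho)=\int_{z=Z}^{Z+1}w\,dF(t)=\big[wF(t)\big]_{z=Z}^{Z+1}-\int_Z^{Z+1}F(t)\,\partial_zw\,dz.\tag{24}$$

For all $\zeta\ge0$ we have $0<w\le2$ and $|\partial_zw|\le w/2z\le\epsilon$. We also have $|t|\ge\epsilon^{-2}|z-\zeta|/\sqrt2$. Four properties of $D$ follow.

*(a) Plateau.* Let $t_0$ and $t_1$ be the values of $t$ at the two faces. Equation (24) gives $D=w|_{z=Z}[F(t_1)-F(t_0)]+O(\epsilon)$. If $Z-1\le\zeta\le Z+2$, then $w=1+O(\epsilon)$. Otherwise the bracket is $O(\epsilon^2)$. In all cases,

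$$D=F(t_1)-F(t_0)+O(\epsilon).\tag{25}$$

Hence $D(|\mathbf x|)=1+O(\epsilon)$ on the annulus

$$\mathcal A=\{\mathbf x:\ Z+\epsilon\le|\mathbf x|/\sqrt\mu\le Z+1-\epsilon\}.$$

*(b) Maximum.* If $\zeta\ge Z+\frac12$, then $F(t_0)=O(\epsilon^2)$. Otherwise $F(t_1)=1+O(\epsilon^2)$, and we use $1-F(t_0)=F(-t_0)$. So $|D|\le C_F+O(\epsilon)$ everywhere.

*(c) Centre.* If $\zeta\le Z/2$, then $t\ge c\,\epsilon^{-3}$ throughout the crystal, with $c>0$. Equation (24) is unchanged when $F$ is replaced by $F-1$. Thus $D=O(\epsilon^3)$.

*(d) Slope.* We have $|\partial_\rho F(t)|=(\pi z)^{-1/2}$, and the $\rho$-derivatives of $w$ and $\partial_zw$ are $O(\mu^{-1/2})$. Differentiating Eq. (24) gives $|D'(\rho)|=O(\epsilon^{1/2})$.

We remove the rapid phase in Eq. (23) with an axicon, which multiplies the field by $e^{i\sqrt\mu|\mathbf x|}$. It sits outside the cavity, in an image of the focal plane, and leaves the $\lambda_k$ unchanged. The kernel becomes $K'=gHe^{i\theta}D$, where

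$$0\le\theta=\sqrt\mu\,\big(|\mathbf x|+|\mathbf x'|-|\mathbf x-\mathbf x'|\big)\le\frac{\sqrt\mu\,|\mathbf x+\mathbf x'|^2}{2|\mathbf x-\mathbf x'|}.$$

The last step uses $(|\mathbf x|+|\mathbf x'|)^2\le|\mathbf x-\mathbf x'|^2+|\mathbf x+\mathbf x'|^2$.

Write $Y=|\mathbf x+\mathbf x'|$. If $|\mathbf x-\mathbf x'|\ge\sqrt\mu\,Z$, then $\theta\le\epsilon Y^2/2$. Otherwise (c) applies. In addition, $|\mathbf x-\mathbf x'|/2$ differs from $|\mathbf x|$ by at most $Y/2$. Using (b) and (d), we obtain

$$\big|K'(\mathbf x,\mathbf x')-gD(|\mathbf x|)H(\mathbf x+\mathbf x')\big|\le C\,|H(\mathbf x+\mathbf x')|\,\big(\epsilon^3+\epsilon^{1/2}Y+\epsilon Y^2\big).$$

A kernel bounded by a function of $\mathbf x+\mathbf x'$ has operator norm at most the integral of that function. Equation (22) therefore gives, in operator norm,

$$K'=g\,D\,\hat m\,\Pi+O(\epsilon)=g\,\hat m\,\Pi\,D+O(\epsilon).\tag{26}$$

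Here $D$ is multiplication by $D(|\mathbf x|)$, $\hat m$ is the Fourier filter $m(\mathbf q/\Lambda)$, and $\Pi f(\mathbf x)=f(-\mathbf x)$. The second form is the transpose of the first. On $\mathcal A$, the thick crystal couples opposite points with uniform gain and uniform phase.

### C. Eigenmodes

**Threshold.** Equation (26) and property (b) give $\lambda_1\le gC_F+O(\epsilon)$. For fixed $g<1/C_F$ and small $\epsilon$, the OPO is below threshold with no further element. At $\eta=1$ this covers squeezing up to 22 dB.

For larger $g$, we place an annular stop with opening $\mathcal A$ in the plane $z=0$, or in a conjugate plane. It acts on the signal only and removes the edge fringes. By (a), the compressed kernel has $\lambda_1\le g+O(\epsilon)$, so any fixed $g<1$ is then allowed.

**Number of modes.** Let $1_{\mathcal A}$ be the projector onto the annulus. By Eq. (26),

$$1_{\mathcal A}K'1_{\mathcal A}=g\,T\,\Pi+O(\epsilon),\qquad T=1_{\mathcal A}\hat m1_{\mathcal A}.$$

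Compression does not increase singular values. With or without the stop, we thus have $\lambda_k\ge g\lambda_k(T)-C\epsilon$.

Let $T_0$ be defined like $T$, with the sharp filter $q\le\Lambda$. Then $0\le T_0\le T\le1$. We count the eigenvalues of $T_0$ by Landau's two-trace argument [16]. The first trace is

$${\rm tr}\,T_0=\frac{|\mathcal A|\Lambda^2}{4\pi}=\frac{\mu(2Z+1)(1-2\epsilon)\Lambda^2}{4}\ge(1-2\epsilon)N_0.$$

The sharp filter has kernel $\Lambda J_1(\Lambda y)/2\pi y$, so

$${\rm tr}(T_0-T_0^2)=\int d^2y\,\left|\frac{\Lambda J_1(\Lambda y)}{2\pi y}\right|^2\,\big|\mathcal A\setminus(\mathcal A+\mathbf y)\big|.$$

The area in the integrand is at most $|\mathcal A|$, and also at most $y$ times the perimeter. The annulus has width $(1-2\epsilon)\sqrt\mu$, so this area is at most $C|\mathcal A|(y/\sqrt\mu)^{1/2}$. Since $J_1(s)^2=O(1/s)$ at infinity, the resulting integral converges, and

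$${\rm tr}(T_0-T_0^2)\le C(\Lambda\sqrt\mu)^{-1/2}\,{\rm tr}\,T_0\le C\epsilon^{9/4}\,{\rm tr}\,T_0.$$

The eigenvalues of $T_0$ that do not exceed $1-\epsilon$ sum to at most $\epsilon^{-1}{\rm tr}(T_0-T_0^2)$. Each of the others is at most 1. At least $(1-C\epsilon)N_0$ eigenvalues therefore exceed $1-\epsilon$.

We now choose $g=r(1+C'\epsilon)$, with $C'$ large enough that the corresponding $\lambda_k$ are at least $r$. By Eqs. (10) and (21), the OPO squeezes

$$\boxed{\ N\ge(1-C\epsilon)N_0\ \text{ modes to the level }V,\qquad\mathcal P\le(1+C\epsilon)\,r^2N_0\ }\tag{27}$$

Taking $\mu=\epsilon^{-5}$ gives $N_0=\epsilon^{-10}/2$. For a prescribed large $N$, we choose $\epsilon$ so that $(1-C\epsilon)N_0=N$. Then $\mathcal P\le Nr^2[1+O(N^{-1/10})]$. Together with Eq. (13), this proves Eq. (3).

### D. Local entanglement and squeezing

Let $u$ be a normalised local oscillator supported in $\mathcal A$, with $\bar u(-\mathbf x)=-u(\mathbf x)$. Let $\beta$ be the fraction of its power at wave vectors $q>\Lambda$, and write $\mathcal K'u=K'\bar u$. The second form of Eq. (26) gives $K'\bar u=-g\hat mu+O(\epsilon)$. With or without the stop, it follows that

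$$|\langle u,(\mathcal K'+g)u\rangle|\le\beta+O(\epsilon),\qquad\|(\mathcal K'+g)u\|^2\le2\beta+O(\epsilon^2).$$

The spectrum of $\mathcal K'$ stays a fixed distance below 1. On it, the function $1+4\eta\lambda/(1-\lambda)^2$ of Eq. (10) has bounded first and second derivatives. Taylor's formula about $\lambda=-g$ then gives, at zero frequency,

$$\langle u,\Sigma u\rangle\le V+C(\epsilon+\beta).\tag{28}$$

Take now a pixel inside $\mathcal A$, disjoint from its mirror image, with any real local oscillator $f$. Both $(f-\Pi f)/\sqrt2$ and $i(f+\Pi f)/\sqrt2$ have the required symmetry. They measure the amplitude difference and the phase sum of the two opposite pixels. The separability of these pixels thus obeys

$$S\le V+C(\epsilon+\beta_f),\tag{29}$$

where $\beta_f$ is the out-of-band fraction of $f$. The bound is uniform over the annulus. Superposing the two halves of the annulus on a balanced beam splitter, one of them rotated by $\pi$, turns it into local squeezing of single pixels.

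For a flat local oscillator on a disc of radius $R_0$, the Airy pattern gives $\beta_f=O(1/\Lambda R_0)$. Pixels of radius $\epsilon\,l_{coh}$ are therefore entangled at the level $V+O(\epsilon)$.

Pixel sizes depend on the plane of observation, so a fairer comparison with Ref. [2] counts modes per coherence area of the pumped crystal. In our units, $b$ is the mean square radius of the pump in the crystal. For the pump (20) it is $z^2\langle Q^2\rangle/4$ plus the negligible focal value, which gives $b=\frac12Z^2\Lambda^2[1+O(\epsilon)]$. Hence

$$N/b\ge\epsilon\mu\,[1-O(\epsilon)].\tag{30}$$

This grows without bound with $\mu$, for a fixed crystal length and a fixed pump shape. In Eq. (16), by contrast, $N/b$ is bounded at each squeezing level.

We have thus found that the number of squeezed modes is limited by the pump power through Eq. (13), and not by the coherence area. A self-imaging cavity and a uniform crystal reach this limit asymptotically, so no poling pattern or intracavity mode coupling can improve the leading term.

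Two restrictions remain. First, Eq. (3) is an asymptotic statement in the paraxial model, which requires $\mu\ll k_sl_c$, and we have not optimised the exponent $1/10$. At moderate $N$, the array of Sec. III B is the simpler design. It is within a factor 1.48 of the limit for every $N$, and over four times more efficient than the wide Gaussian pump. Second, our construction uses the annular stop for $r\ge1/C_F$. We do not know whether pump shaping alone can replace it.
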